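# Computing controlled invariants of max-plus linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that computes the largest controlled invariant of a max-plus linear system inside a finitely generated semimodule. Earlier algorithms for this problem, which goes back to Katz (2007), restrict either the system or the semimodule. We show that the largest invariant is always effectively semilinear. The main step extends a theorem of Comon and Jurski from single zones to finite unions of zones closed under maximum: the iterates of such a relation are effectively Presburger definable. We also deduce that the unknown initial credit problem is decidable for one-counter games with one energy level.

## 1 Introduction

Max-plus linear systems [2] describe timed processes governed by synchronization, such as railway networks and production lines. The state $x(k)$ lists the dates of the $k$-th occurrences of finitely many events, and a controller can postpone some of these events. A specification is a set $K$ of acceptable states. The basic control question asks for the set $K^*$ of states from which the controller can keep the system in $K$ forever. This set is the largest *controlled invariant* contained in $K$.

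For linear systems over a field the answer is classical [16]. One computes the spaces $X_0\supseteq X_1\supseteq\cdots$ of states that can be kept in $K$ for $0,1,\dots$ steps, and the sequence stops because dimensions decrease. Cohen, Gaubert and Quadrat [8] called for a max-plus version of this theory. Katz [14] developed one and gave sufficient conditions under which $K^*$ can be computed. For an arbitrary finitely generated semimodule $K$, the problem was still reported open in 2025 [17].

There are two difficulties. The sequence $X_N$ may decrease forever, and $K^*$ need not be finitely generated. Both appear already without a controller. Take three dates $(a,b,c)$ that advance by $1$, $0$ and $2$ at each step, and let $K$ be given by $a\le\max(b,c)$. The state $(0,N,-N-2)$ first leaves $K$ at step $N+1$, so all the $X_N$ are different. The integer vectors of $K^*$ are those satisfying
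$$a\le c\quad\text{or}\quad 2a\le b+c+1 .$$
No finite system of max-plus linear inequalities describes this set.

In this paper we solve the problem for all systems and all finitely generated specifications with integer or rational data. We compute a formula of Presburger arithmetic that defines $K^*$ (Theorem 3). From it one obtains a controller, and one can decide whether the sequence $X_N$ stops and whether $K^*$ is finitely generated.

A related technique is the iterability test of Deshpande, Herbreteau, Srivathsan, Tran and Walukiewicz [10] for cycles of timed automata. They unroll a conjunction of difference constraints into a *transformation graph* with one column per iteration. A path that crosses many columns and comes back must repeat a pair of variables. The repeated part either can be removed, or is a *pattern* that forces the two variables to drift apart.

We use the same unrolling. Here, however, the constraints contain disjunctions. The graph may therefore change from column to column, and a piece of a path cannot be moved elsewhere. We work with solutions instead of paths: a solution can always be shifted in time and combined with another one by taking the maximum. This shows that a greatest solution consists of boundedly many pieces, in each of which it either repeats or splits into two independent groups of variables.

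**Related work.** Katz [14] computes $K^*$ when $K$ has finite volume, that is, finitely many elements up to a common shift. Zorzenon and Raisch [17] give a strongly polynomial algorithm when every state variable has its own input and $K$ is a conjunction of difference constraints. To our knowledge these are the closest earlier results. Semilinear descriptions of semimodules were introduced by Gaubert and Katz [11], who obtained them for reachable and observable spaces.

Comon and Jurski [9] proved that the transitive closure of one conjunction of difference constraints is Presburger definable. Bozga, Iosif and Konečný [6] compute the states from which such a relation can be iterated forever. Karimov, Ouaknine and Worrell [13] decide whether a convex polyhedral relation has some infinite run over the reals. Our relations are not convex, and we need the whole set of initial states.

Abdulla et al. [1] proved that the winning region of a one-counter game with one energy level is semilinear, in the tradition of the belt theorem [12]. Their proof does not construct the region, and they left the unknown initial credit problem open. Proposition 1 below is an effective result of this kind, with bounds independent of the boundary values.

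Some of our tools are borrowed. Comparing a solution with its own translates is the sliding method of partial differential equations [3]. It is also standard in the study of nonexpansive maps [15]. The gap argument in Lemma 2 is the usual one for max-atoms [5]. The passage from finite to infinite runs uses the elimination of Ramsey quantifiers [4].

**Organization of the paper.** Section 2 states the problem. Section 3 reduces it to the iteration of an integer relation and studies greatest solutions of transformation graphs. Section 4 determines their shape and gives the algorithm. Section 5 contains the applications.

## 2 Preliminaries

Let $\mathbb Z_{\max}=\mathbb Z\cup\{-\infty\}$. Vectors are compared componentwise. We write $x\oplus y$ for their componentwise maximum, and $(A\otimes x)_i=\max_j(A_{ij}+x_j)$. For a scalar $c$, the operations $x+c$ and $x\oplus c$ act on every component. We use $\|\cdot\|$ for the maximum norm and $[a,b]$ for intervals of integers.

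A *semimodule* is a nonempty set of vectors closed under $\oplus$ and under addition of scalars from $\mathbb Z_{\max}$. It is *finitely generated* if it has the form $K=\{C\otimes w\mid w\in\mathbb Z_{\max}^r\}$ for a matrix $C$. Equivalently, it is the solution set of a finite system $E\otimes x\le F\otimes x$ [7].

A *max-plus linear system* is given by matrices $A,B$ over $\mathbb Z_{\max}$ and evolves by
$$x(k+1)=A\otimes x(k)\ \oplus\ B\otimes u(k),$$
where the inputs $u(k)$ are chosen by the controller. A set $X$ is *controlled invariant* if every $x\in X$ has an input $u$ with $A\otimes x\oplus B\otimes u\in X$. Let $K^*$ be the set of states $x(0)$ for which some sequence of inputs keeps every $x(k)$ in $K$. Then $K^*$ is a controlled invariant semimodule, and it contains every controlled invariant subset of $K$.

**Definition 1.** The *controlled invariance problem* is to compute $K^*$ from $A$, $B$ and $C$.

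We represent sets by formulas of Presburger arithmetic, the decidable first-order theory of $(\mathbb Z,+,\le,0,1)$. The sets so defined are the semilinear sets, and we call them *definable*. To speak of $\mathbb Z_{\max}$, we code an integer $a$ by $(1,a)$ and $-\infty$ by $(0,0)$. Real states and rational data are treated in Section 5.

We use the following theorem. It is stated in [4] for existential formulas, and every Presburger formula can be effectively put in that form.

**Theorem 1 ([4]).** *Given a Presburger formula $\varphi(s,t,x)$, where $s,t,x$ are tuples of variables, one can construct a Presburger formula $\psi(x)$ that holds iff there is an infinite sequence of pairwise distinct tuples $s_0,s_1,\dots$ with $\varphi(s_i,s_j,x)$ for all $i<j$.*

## 3 Iterating a max-plus relation

A *run* of a binary relation $R$ on an interval $[a,b]$ is a sequence $g(a),\dots,g(b)$ whose *steps* $(g(k),g(k+1))$ all belong to $R$. Its *ends* are $g(a)$ and $g(b)$. We write $R^N$ for the set of pairs of ends of runs on $[0,N]$, and $R^\omega$ for the set of vectors from which an infinite run starts. In a *formula for $R^N$*, the exponent $N$ is a free variable.

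An *atom* is an inequality
$$v_i\le\max(v_{j_1}+c_1,\dots,v_{j_s}+c_s)$$
with integer constants, where the empty maximum is $-\infty$. A *max-plus relation* $S\subseteq\mathbb Z_{\max}^n\times\mathbb Z_{\max}^n$ is a finite conjunction of atoms over the $2n$ entries of a pair. Every max-plus linear equation is a conjunction of atoms. Hence
$$x=C\otimes w,\qquad x'=C\otimes w',\qquad x'=A\otimes x\oplus B\otimes u \tag{1}$$
is a max-plus relation $S$ between triples $(x,u,w)$ and $(x',u',w')$. The set $K^*$ is the projection of $S^\omega$ on $x$.

We make two reductions. The first removes infinite runs.

**Lemma 1.** *From a formula for $S^N$ one can compute a formula for $S^\omega$.*

*Proof.* Apply Theorem 1 to the formula $\varphi((k,y),(k',y'),x)$ stating that $0\le k<k'$, $(x,y)\in S^k$ and $(y,y')\in S^{k'-k}$. An infinite run $g$ from $x$ gives the sequence $s_k=(k,g(k))$. Conversely, the finite runs linking $x$ to $s_0$, then $s_0$ to $s_1$, and so on, concatenate to an infinite run. ∎

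The second reduction removes $-\infty$. A *zone* is a set of integer vectors defined by a conjunction of constraints $v_i-v_j\le c$ with $c\in\mathbb Z$.

**Definition 2.** Let $W\ge1$. An *$(n,W)$-relation* is a subset of $\mathbb Z^n\times\mathbb Z^n$ that is closed under $\oplus$ and is a finite union of zones with constants in $[-W,W]$.

The runs of such a relation are closed under maximum, under addition of an integer, and under shifts of time.

**Lemma 2.** *Let $S$ be a max-plus relation on $\mathbb Z_{\max}^n$ with constants in $[-W,W]$. One can construct an $(n+1,W)$-relation $R$ such that*
$$(x,y)\in S^N\iff\big((x\oplus b,b),(y\oplus b,b)\big)\in R^N\ \text{ for all } b\in\mathbb Z.$$

*Proof.* Add a variable $b$ with $b'=b$, and insert $b$ in the maximum on the right of every atom. Each atom is a disjunction of difference constraints and is preserved by $\oplus$, so this defines an $(n+1,W)$-relation. If $g$ is a run of $S$, then $(g\oplus b,b)$ is a run of $R$.

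Conversely, let $\mu$ be an integer below all finite entries of $x$ and $y$. Put $\nu=n(N+1)$ and $b=\mu-(\nu+1)W$, and take a run of $R$ for this $b$. The original variables take at most $\nu$ values in it. So one of the intervals $(\theta,\theta+W]$ with $\theta\in\{b,b+W,\dots,b+\nu W\}$ contains none of these values.

Replace all values that are at most $\theta$ by $-\infty$. The ends become $x$ and $y$. If the left side of an atom remains finite, it exceeds $\theta+W>b$. The atom was then satisfied through an original variable of value greater than $\theta$, and that value is unchanged. We have obtained a run of $S$. ∎

It remains to find a formula for $R^N$ when $R$ is an $(n,W)$-relation. We fix such an $R$.

### 3.1 Transformation graphs

Choose zones $Z_0,\dots,Z_{N-1}$ among those that make up $R$. As in [9, 10], their *transformation graph* has a vertex $(k,i)$ for each $k\in[0,N]$ and each variable $i$. The vertices with the same $k$ form a *column*. Every constraint of $Z_k$ gives an edge within columns $k$ and $k+1$, weighted by its constant. The integer solutions of this graph are the runs whose $k$-th step lies in $Z_k$.

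**Lemma 3.** *For $p\ge1$, the relation $R^p$ is an $(n,n(p+1)W)$-relation.*

*Proof.* Closure under $\oplus$ follows from that of runs. A composition of $p$ zones is empty if its graph has a negative cycle. Otherwise it is the zone given by the shortest paths between vertices of the two outer columns. These paths have fewer than $n(p+1)$ edges. ∎

We will study the following runs.

**Definition 3.** A run $g$ on a finite interval is *maximal* if every run $h$ on that interval with the same ends satisfies $h\le g$.

The *$p$-samples* of $g$ are the sequences $j\mapsto g(r+jp)$, one for each residue $r$ modulo $p$.

**Lemma 4.** *Let $g$ be maximal, and let $h$ be a run on a subinterval $[a,b]$ with $h(a)\le g(a)$ and $h(b)\le g(b)$. Then $h\le g$ on $[a,b]$. In particular, the restrictions of $g$ to intervals are maximal, and its $p$-samples are maximal runs of $R^p$.*

*Proof.* Replacing $g$ by $g\oplus h$ on $[a,b]$ does not change columns $a$ and $b$. The result is therefore a run with the same ends as $g$, so it is at most $g$. For samples, note that a run of $R^p$ can be filled in to a run of $R$. ∎

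We apply this lemma to translates of $g$ itself. For $q\ge1$, and $k$ such that $k$ and $k+q$ are in the domain of $g$, put
$$\Delta_q^+(k)=\max_i\big(g_i(k+q)-g_i(k)\big),\qquad \Delta_q^-(k)=\max_i\big(g_i(k)-g_i(k+q)\big).$$

**Lemma 5.** *If $g$ is maximal, then for every integer $c$ the sets $\{k\mid\Delta_q^+(k)\le c\}$ and $\{k\mid\Delta_q^-(k)\le c\}$ are intervals, possibly empty.*

*Proof.* If $a<b$ belong to the first set, apply Lemma 4 to $h(k)=g(k+q)-c$ on $[a,b]$. If they belong to the second, apply it to $h(k)=g(k-q)-c$ on $[a+q,b+q]$. ∎

The next lemma ties every value of a maximal run to an outer column.

**Lemma 6.** *Let $g$ be maximal on $[a,b]$. For every vertex $(k,i)$ there is a vertex in column $a$ or $b$, called its anchor, whose value differs from $g_i(k)$ by at most $n(b-a+1)W$.*

*Proof.* Take a transformation graph of which $g$ is a solution. Call an edge *tight* if its constraint holds with equality. Consider the connected component of $(k,i)$ in the undirected graph of tight edges. All other edges have slack at least $1$, so adding $1$ to the values of this component gives another solution. By maximality, the component meets column $a$ or $b$. A simple path to that column has fewer than $n(b-a+1)$ edges, and values differ by at most $W$ along a tight edge. ∎

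Finally, we show that variables that are far apart do not interact. Let $(U,L)$ be a partition of the variables into two nonempty sets. Write a pair $(x,x')$ as $(\alpha,\beta)$, where $\alpha$ lists the $U$-entries of $x$ and $x'$, and $\beta$ lists their $L$-entries. The *gap* of the pair is $\min\alpha-\max\beta$. A run is *separated* if, for some fixed partition, all its steps have gap greater than $W+1$.

**Lemma 7.** *If a maximal run $g$ is separated by $(U,L)$, then its projections $g_U$ and $g_L$ are maximal runs of a $(|U|,W)$-relation and an $(|L|,W)$-relation, respectively.*

*Proof.* Call a pair *split* if its gap exceeds $W$. For $|c|\le W$, a split pair satisfies every constraint $\beta_j-\alpha_i\le c$ and violates every constraint $\alpha_i-\beta_j\le c$.

For each zone $Z$ of $R$ that contains a split pair, let $Z^U$ be given by its constraints on $\alpha$ alone, and $Z^L$ by those on $\beta$ alone. Let $R'$ be the union of the products $Z^U\times Z^L$. Then $R'$ and $R$ contain the same split pairs, and $R'$ is invariant under adding separate constants to $\alpha$ and to $\beta$.

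The set $R'$ is closed under $\oplus$. Indeed, add the same large constant to the $\alpha$-parts of two of its elements. Both elements and their maximum become split, so the closure of $R$ applies. It follows that the projections $R_U=\bigcup Z^U$ and $R_L=\bigcup Z^L$ of $R'$ are relations of the required kind.

Moreover, $R'=R_U\times R_L$. If $(\alpha,\beta')$ and $(\alpha',\beta)$ belong to $R'$, then for large $c$ we have
$$(\alpha,\beta)=(\alpha,\beta'-c)\oplus(\alpha'-c,\beta)\in R'.$$

The steps of $g$ are split, so $g_U$ and $g_L$ are runs of $R_U$ and $R_L$. Suppose that $g_L$ is not maximal. Then some run $h$ of $R_L$ has the same ends as $g_L$, and the largest entry $c$ of $h-g_L$ is at least $1$. The run $g_L\oplus(h-c+1)$ has these same ends, lies between $g_L$ and $g_L+1$, and differs from $g_L$. Together with $g_U$ it forms a sequence whose steps are split and belong to $R'$. This sequence is a run of $R$, contradicting the maximality of $g$. The proof for $g_U$ is the same. ∎

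## 4 A pattern making variables drift apart

We now show that maximal runs are made of boundedly many arithmetic progressions. The bound depends neither on the length of the run nor on its ends.

**Definition 4.** A *$p$-breakpoint* of a sequence $g$ is a position $k$ such that $k$ and $k+2p$ are in its domain and
$$g(k+2p)-g(k+p)\ne g(k+p)-g(k).$$
The sequence is *$(p,m)$-linear* if it has at most $m$ such positions.

**Proposition 1.** *From $n$ and $W$ one can compute $p$ and $m$ such that every maximal run of every $(n,W)$-relation is $(p,m)$-linear.*

The proposition will follow from Lemmas 8–11. We first record four elementary facts.

1. A $(p,m)$-linear sequence is $(rp,2rm)$-linear. Indeed, if $k$ is an $rp$-breakpoint, then one of $k,k+p,\dots,k+(2r-2)p$ is a $p$-breakpoint.
2. If the domain of $g$ is a union of $s$ intervals on which $g$ is $(p,m)$-linear, then $g$ is $(p,s(m+2p))$-linear.
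3. If all $q$-samples of $g$ are $(p,m)$-linear, then $g$ is $(qp,qm)$-linear.
4. If $g_U$ and $g_L$ are $(p,m)$-linear, then $g$ is $(p,2m)$-linear.

Call a quantity *bounded* if it is at most a computable function of $n$ and $W$. Call a sequence *tame* if it is $(p,m)$-linear for bounded $p$ and $m$. By Fact 1 we can replace $p$ by the factorial of its bound, so the proposition says exactly that maximal runs are tame. By Facts 1–3, to prove tameness we may cut a run into boundedly many intervals, discard intervals of bounded length, and pass to $q$-samples for bounded $q$. These operations preserve maximality, and they replace $W$ by a bounded number.

The proof is by induction on $n$. Assume the proposition for fewer variables and every value of $W$. Lemma 7 and Fact 4 then give, for every $W$:

$$\text{Separated maximal runs of }(n,W)\text{-relations are tame.}\tag{$*$}$$

For $n=1$ there is no partition and $(*)$ is vacuous, so the argument below also covers the base case.

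Call a run of an $(n,W)$-relation *slow* if $\|g(k+1)-g(k)\|\le W$ at every step. Our first use of repetition among columns removes large jumps.

**Lemma 8.** *If slow maximal runs are tame for every $W$, then all maximal runs are tame.*

*Proof.* Let $g$ be maximal. Put $P=(2n)^n$ and $W_1=2n(P+1)W$. For $1\le q\le P$, the set
$$I_q=\{k\mid \|g(k+q)-g(k)\|\le W_1\}$$
is an interval by Lemma 5.

Take an interval $[a,a+P]$ in the domain, and apply Lemma 6 to the restriction of $g$. Label each column by the function that sends a variable to its anchor. There are $2n$ possible anchors, hence at most $P$ labels. So two of the $P+1$ columns, say $k$ and $k+q$, have the same label, and then $k\in I_q$.

Thus the positions outside $I_1\cup\dots\cup I_P$ form at most $P+1$ intervals, each with at most $P$ elements. On $I_q$, the $q$-samples of $g$ are slow maximal runs of $R^q$, which is an $(n,W_1)$-relation by Lemma 3. ∎

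For slow runs we look for the following configuration.

**Definition 5.** A *pattern* with period $p$ and drift $d\in\mathbb Z^n$ is a position $a$ such that $g(a+jp)=g(a)+jd$ for all $j\in[0,2n^2]$. A run is *paced* by an integer $c$ if $\Delta_1^+=c$ and $\Delta_{2n^2}^+=2n^2c$ wherever these functions are defined.

A pattern is a local property, while being paced is a property of the whole run. Lemma 5 lets us pass from one to the other.

**Lemma 9.** *A slow maximal run can be cut into boundedly many intervals such that, on each of them, either the run is tame or all its $p$-samples are paced, for a bounded $p$.*

*Proof.* By $(*)$, choose bounded $p,m$ such that all separated maximal runs of $R$ are $(p,m)$-linear. Put
$$T=2n^2p(m+1),\qquad G=n(2WT+W+1),\qquad Q=(G+1)^n.$$

The functions $\Delta_q^{\pm}$ of a slow run take values in $[-qW,qW]$. A change of value crosses an end of one of the intervals of Lemma 5, so each function changes value at most $4qW$ times. Cut the run at all these changes, for all $q\le\max(Q,2n^2p)$. We may then assume that these functions are constant. We may also assume that the domain is $[0,N]$ with $N\ge Q+T$, since shorter pieces are tame.

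The *diameter* of a vector is the difference between its largest and smallest entries.

*Case 1: $g(0),\dots,g(Q)$ all have diameter at most $G$.* There are at most $Q$ such vectors up to addition of a constant. Hence $g(k+q)=g(k)+c$ for some $k$, some $1\le q\le Q$ and some integer $c$. Since $\Delta_q^+$ and $\Delta_q^-$ are constant, they equal $c$ and $-c$ everywhere. So the same equation holds for every $k$, and $g$ is $(q,0)$-linear.

*Case 2: some $g(k)$ with $k\le Q$ has diameter greater than $G$.* In the sorted list of its entries, two neighbours differ by more than $2WT+W+1$. Partition the variables at that place. On $[k,k+T]$ each variable stays within $WT$ of its value at $k$, so this part of the run is separated. It therefore has at most $m$ $p$-breakpoints.

Divide $[k,k+T-1]$ into $m+1$ blocks of $2n^2p$ positions. One block contains none of these breakpoints, and its first position is a pattern with period $p$. Let $d$ be its drift, and put $c=\max_i d_i$. At the pattern we have $\Delta_p^+=c$ and $\Delta^+_{2n^2p}=2n^2c$. Both functions are constant, so every $p$-sample is paced by $c$. ∎

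In a run paced by $c$, no variable gains more than $c$ in a step. We say that variable $i$ *leads* on $[a,b]$ if it gains exactly $c$ at every step of this interval. Equivalently, $g_i(b)-g_i(a)=(b-a)c$. An interval is *led* if some variable leads on it. By definition, every interval with $2n^2$ steps is led. We show that few changes of leader are needed.

**Lemma 10.** *The domain of a paced maximal run is a union of at most $2n^2+2$ led intervals.*

*Proof.* Let the domain be $[0,N]$. Single positions are led, so we may assume $N\ge2n^2$. An interval $[a,a+q]$ is not led iff $\Delta_q^+(a)\le qc-1$. By Lemma 5, these positions $a$ form an interval. Hence, if $[a,b]$ is led, then all its translates to the left, or all its translates to the right, are led as long as they stay within $[0,N]$.

*Claim.* If $[a,b]\subseteq[n,N-n]$ is led and $b-a\ge2n$, then some strictly longer led interval contains $[a+n,b-n]$.

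Indeed, the $n+1$ translates of $[a,b]$ by $0,\dots,n$ in one of the two directions are led. Two of them have the same leader. They intersect, so that variable leads on their union, which has the required properties.

Now fix $t\in[n^2,N-n^2]$. For each variable $i$, let $J_i$ be the largest interval containing $t$ on which $i$ leads. Suppose that all the $J_i$ are contained in $[n,N-n]$. One of them contains $[t-n^2,t+n^2]$. Starting from it, apply the claim $n$ times, each time extending the resulting interval to the $J_i$ of its leader. This is possible because after $r\le n$ applications the interval still contains $[t-n^2+rn,\ t+n^2-rn]$. We obtain $n+1$ intervals of different lengths among $J_1,\dots,J_n$, which is impossible.

So for every such $t$, one of $[n,t]$ and $[t,N-n]$ is led. The positions $t$ for which the first is led form an initial segment of $[n^2,N-n^2]$. This segment is led, and so is its complement in $[n^2,N-n^2]$. There remain $2n^2$ single positions. ∎

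Along a led interval, every variable either keeps up with the leader or falls behind it. This produces the gap needed for the induction.

**Lemma 11.** *Slow paced maximal runs are tame.*

*Proof.* By Lemma 10 we may assume that one variable $i_0$ leads throughout. Then each difference $e_i(k)=g_i(k)-g_{i_0}(k)$ is non-increasing in $k$. Put $H=n(3W+1)$ and
$$\bar e_i=\max(-H,\min(H,e_i)).$$
Each $\bar e_i$ changes value at most $2H$ times. After cutting at these changes, we may assume that all the $\bar e_i$ are constant.

If $|\bar e_i|<H$ for every $i$, then all the $e_i$ are constant. In this case $g(k+1)=g(k)+c$, and $g$ is $(1,0)$-linear.

Otherwise the $n$ constants $\bar e_i$ include both $0$ and one of $\pm H$. In their sorted list, two neighbours differ by more than $3W+1$. Let $U$ and $L$ be the sets of variables above and below that place. Truncation preserves order and does not increase distances. Hence $g_i(k)-g_j(k)>3W+1$ for all $k$, all $i\in U$ and all $j\in L$. Since the run is slow, every step has gap greater than $W+1$. The run is separated, and $(*)$ applies. ∎

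*Proof of Proposition 1.* By Lemma 8 it suffices to consider a slow maximal run. Cut it as in Lemma 9. On a piece that is not already tame, the $p$-samples are paced maximal runs of $R^p$. They are slow for the bound $n(p+1)W$ of Lemma 3. By Lemma 11 they are tame, and hence so is the run. ∎

We can now describe all iterates of $R$ by one formula.

**Theorem 2.** *Given an $(n,W)$-relation $R$, one can compute a Presburger formula defining $\{(N,x,y)\mid (x,y)\in R^N\}$.*

*Proof.* We first make sure that maximal runs exist. Add a variable $t$ with the constraints $t'=t$, $x_i\le t$ and $x_i'\le t$. This preserves closure under $\oplus$. Every finite run satisfies these constraints for some $t$, so it suffices to treat the new relation and then quantify $t$ existentially. We keep the names $R$ and $n$ for the new relation and its number of variables.

The runs of given length with given ends are now bounded above and closed under maximum. If there is such a run, there is therefore a maximal one.

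Let $p,m$ be given by Proposition 1, and put $W_1=n(p+1)W$. Take a maximal run $g$ on $[0,N]$. Its sample $g(0),g(p),g(2p),\dots$ is a concatenation of at most $m+1$ arithmetic progressions.

Suppose that one of them has difference $d$ and at least $2n$ steps. Apply Lemma 6 to its first $2n$ steps, which form a maximal run of $R^p$. For each variable, two of its $2n+1$ vertices have the same anchor. Hence
$$\|d\|\le D:=2n(2n+1)W_1 .$$

Let $\mathit{Move}(k,x,y)$ be the disjunction of the following conditions:

- $k=0$ and $x=y$;
- $k=1$ and $(x,y)\in R$;
- for some $d$ with $\|d\|\le D$ and some $\ell\ge0$, we have $k=p\ell$, $y=x+\ell d$, and $(x+jd,\ x+(j+1)d)\in R^p$ for all $0\le j<\ell$.

This is a Presburger formula, because $p$ is fixed and $d$ ranges over a finite set. It implies $(x,y)\in R^k$.

Conversely, each long progression in the sample of $g$ is one move. Each short progression takes fewer than $2np$ moves, and fewer than $p$ steps remain after the last sampled position. So $(x,y)\in R^N$ iff $x$ and $y$ are joined by $2np(m+1)+p$ moves whose lengths $k$ add up to $N$. ∎

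Together with Section 3, this solves the controlled invariance problem.

**Theorem 3.** *For every max-plus linear system and every finitely generated semimodule $K$ over $\mathbb Z_{\max}$, the largest controlled invariant $K^*$ is semilinear. The following procedure computes a Presburger formula for it.*

1. *Write the system and the specification as the max-plus relation $S$ in (1).*
2. *Construct the relation $R$ of Lemma 2, and compute a formula for $R^N$ by Theorem 2.*
3. *Use the equivalence in Lemma 2 to obtain a formula for $S^N$.*
4. *Compute a formula for $S^\omega$ by Lemma 1, and project it on $x$.*

*Proof.* Each step is effective by the statement it cites, and $K^*$ is the projection of $S^\omega$ on $x$. ∎

Steps 2–4 give formulas for $S^N$ and $S^\omega$ for every max-plus relation $S$, whether or not it comes from a control problem.

## 5 Applications

**Controllers and finite generation.** Theorem 3 decides whether a given state can be kept in $K$, and whether some state with finite entries can. It also answers the following questions.

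**Corollary 1.** *Given $A$, $B$ and $K$, one can*

1. *compute a definable feedback $u=f(x)$ that keeps $K^*$ invariant;*
2. *decide whether the sequence $X_0\supseteq X_1\supseteq\cdots$ becomes constant;*
3. *decide whether $K^*$ is finitely generated, and if so compute generators.*

*Proof.* For the first item, order the codes of inputs by norm and then lexicographically. This is a definable well-order. Let $f(x)$ be the least $u$ with $A\otimes x\oplus B\otimes u\in K^*$.

For $N\ge1$, the set $X_N$ is the projection of the domain of $S^N$ on $x$. So the second item asks for the truth of a Presburger sentence.

For the third item, consider the following sentence. There is $D$ such that, for every $x\in K^*$ and every $i$ with $x_i$ finite, some $y\in K^*$ satisfies $y\le x$ and $y_i=x_i$, and has all its finite entries within distance $D$ of each other.

If $K^*$ is finitely generated, the sentence holds with $y$ a shifted generator. Conversely, if it holds, then $K^*$ is generated by its finitely many elements whose finite entries lie in $[0,D]$. A suitable $D$ can be found by enumeration. ∎

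**Real dates.** Suppose that states and inputs range over $\mathbb R\cup\{-\infty\}$, and that the finite entries of $A,B,C$ are rational. After scaling, these entries are integers. Let $K^*_{\mathbb R}$ be the largest controlled invariant in this setting. Then
$$x\in K^*_{\mathbb R}\iff\lfloor x-x_i\rfloor\in K^*\ \text{ for every } i \text{ with } x_i \text{ finite}.$$
Indeed, the componentwise map $v\mapsto\lfloor v-\theta\rfloor$ commutes with maximum and with addition of integers. It therefore sends real runs of (1) to integer runs. For the converse, $x$ is the maximum of the vectors $\lfloor x-x_i\rfloor+x_i$, and $K^*_{\mathbb R}$ is a semimodule containing $K^*$. Thus Theorem 3 also describes $K^*_{\mathbb R}$.

**One-counter energy games.** Such a game [1] has finitely many states, each owned by Eve or by Adam, a counter ranging over $\mathbb N$, and an energy level. A rule $(q,\delta,w,q')$ moves from $q$ to $q'$, adds $\delta$ to the counter and adds $w\in\mathbb Z$ to the energy. There is one finite set of rules for positive counter values, with $\delta\in\{-1,0,1\}$, and one for the value zero, with $\delta\in\{0,1\}$. The owner of the current state chooses a rule, and we assume that one is always available. Eve wins if the energy is never negative. The *unknown initial credit problem* asks whether she wins from a given state and counter value for some initial energy.

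**Corollary 2.** *The set of triples $(q,k,e)$ such that Eve wins from state $q$ with counter $k$ and energy $e$ is effectively semilinear. In particular, the unknown initial credit problem is decidable.*

*Proof.* Call a family of values $g_q(k)\in\mathbb Z_{\max}$ a *certificate* if, for all $q$ and $k$, we have $g_q(k)\le0$ and
$$g_q(k)\le g_{q'}(k+\delta)+w.$$
The second inequality is required for some applicable rule if Eve owns $q$, and for all applicable rules if Adam does.

Given a certificate, Eve can maintain the inequality $e+g_q(k)\ge0$, which implies $e\ge0$. Conversely, the negatives of the least winning energies form a certificate, with $-\infty$ where no energy suffices. So Eve wins from $(q,k,e)$ iff some certificate has $e+g_q(k)\ge0$.

Put $v(k)=(g(k),g(k+1),z)$, where $z$ is a variable with $z'=z$ that stands for the constant $0$. The bounds $g\le z$, the conditions at counter value $k+1$, and the equality of the two copies of $g(k+1)$ are atoms on $(v(k),v(k+1))$. They define a max-plus relation $S$. The conditions at counter value zero, together with $z=0$, form a definable condition on $v(0)$.

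Hence Eve wins iff there are $v$ satisfying this initial condition and $y\in S^\omega$ such that $(v,y)\in S^k$ and the entry of $y$ for $g_q(k)$ is at least $-e$. We have computed formulas for both $S^k$ and $S^\omega$. ∎

## 6 Conclusions

We have shown that the largest controlled invariant of a max-plus linear system inside a finitely generated semimodule is semilinear and computable. The proof rests on a uniform description of greatest solutions of unrolled constraint systems: after sampling, they consist of boundedly many arithmetic progressions.

Both hypotheses in Definition 2 are needed. Without closure under maximum, finite unions of zones can simulate two-counter machines. Without the restriction to zones, semilinearity also fails. The relation
$$z'=z,\qquad t'=t+1,\qquad 2y'\le y+z,\qquad z+1\le\max(y,t)$$
is definable, closed under maximum and invariant under addition of constants. Yet for $j\ge0$ it has an infinite run from $(z,y,t)=(0,y,-j)$ exactly when $y\ge2^j$.

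Our procedure is not efficient. The bounds in Proposition 1 grow very quickly with the number of variables, and we have not determined the complexity of membership in $K^*$. The feedback of Corollary 1 also need not be max-plus linear, and we leave open the question of when it can be chosen so.
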